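# A sharp positivity strip and a zero-free cone for the two-variable zeta function of ℚ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Rains proved that for $u>0$ the two-variable zeta function $Z(-u,s)$ of $\mathbb Q$ is positive on the line $\Re s=-u/2$, where it is a multiple of an infinitely divisible density. We prove that $Z(-u,s)$ has no zeros in the whole closed strip $-u\le\Re s\le0$, for every $u>0$. We also determine exactly which vertical lines inside the strip inherit positivity and infinite divisibility for $\Re Z$: they are the lines at distance at most $2$ from the centre. Finally, we count the zeros and show that they leave every vertical strip. This answers Questions 1, 2 and 3 of Lagarias and Rains.

## 1. Introduction

Let $\theta(y)=\sum_{n\in\mathbb Z}e^{-\pi n^2y}$. The two-variable zeta function of van der Geer and Schoof [GS] for $\mathbb Q$, normalized as in [LR], is
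$$Z(w,s)=\frac12\int_0^\infty\theta(y)^w y^{s/2}\,\frac{dy}{y}\qquad(\Re w<\Re s<0).$$
The function $\xi(w,s)=\frac{s(s-w)}{2w}Z(w,s)$ is entire on $\mathbb C^2$. It satisfies $\xi(w,s)=\xi(w,w-s)$ and $\xi(w,0)=\frac12$. Its restriction $\xi_R(s)=\xi(1,s)$ is Riemann's $\xi$-function.

### Previous results

Put $\hat\zeta(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $f(r)=\theta(1)e^{-r/2}/\theta(e^{2r})$. Lagarias and Rains [LR, Theorems 1.1 and 1.2] proved that
$$\log f(r)=\int_{\mathbb R}(\cos rx-1)\frac{\xi(0,ix)}{\pi x^2}\,dx,\qquad \xi(0,ix)=\frac{x^2}{8}\,|1-2^{1+ix/2}|^2\,|\hat\zeta(ix/2)|^2. \tag{1}$$
Their main theorem states that, for $u>0$,
$$t\longmapsto \frac{\theta(1)^u}{2\pi}Z\Big(-u,-\frac u2+it\Big)$$
is a strictly positive, infinitely divisible probability density.

In [LR, §7.3] they asked the following questions.

1. Is $\Re Z(-u,s)>0$ throughout the cone $-u<\Re s<0$? As they noted, this would show that the cone is zero-free.
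2. For fixed $u>0$, are the zeros of $\xi(-u,\cdot)$ confined to a vertical strip?
3. Is the number $N_{-u}(T)$ of zeros with $|\Im s|\le T$ finite, and does it satisfy the Riemann–von Mangoldt asymptotic?

Later, Deninger [D] obtained a regularized product formula for every number field, and Naumann [N] proved an irreducibility theorem for the function field analogue. To my knowledge the positivity theorem of [LR] has not been improved, and the three questions have remained open.

### New results

**Theorem A (sharp positivity).** *Let $u>0$ and $-u/2<a<u/2$. The following are equivalent.*

1. *$|a|\le2$.*
2. *$\Re Z(-u,-u/2+a+it)\ge0$ for all real $t$.*
3. *$t\mapsto\frac{\theta(1)^u}{2\pi}\Re Z(-u,-u/2+a+it)$ is a strictly positive, infinitely divisible probability density.*

*Thus $\Re Z(-u,s)>0$ throughout $-u<\Re s<0$ if and only if $u\le4$. For $u\le4$, positivity also holds on the two boundary lines, away from the poles $0$ and $-u$.*

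The theorem of Lagarias and Rains is the case $a=0$. For $u>4$ the answer to Question 1 is negative, but its intended consequence is still true.

**Theorem B (zero-free cone).** *For every $u>0$, the function $\xi(-u,s)$ has no zeros in the closed strip $-u\le\Re s\le0$.*

**Theorem C (zeros outside the cone).**

1. *For fixed $u>0$, each vertical strip of finite width contains only finitely many zeros of $\xi(-u,\cdot)$.*
2. *For fixed $u>0$, all zeros satisfy $|\Re s|\ll_u(1+|\Im s|)^{1/2}$, and*
$$\tfrac12N_{-u}(T)=\frac T{2\pi}\log\frac T{2\pi}-\frac T{2\pi}+O_u(T^{1/2}\log T).$$
3. *As $u\to\infty$, the function $\xi(-u,\cdot)$ has a complex zero $s=(2+o(1))\log u$.*

So the answer to Question 2 is no, and the answer to Question 3 is yes. Part 3 shows that for large $u$ the half-width $u/2$ in Theorem B cannot be increased by $(2+\varepsilon)\log u$. All three theorems transfer to $\mathbb Q(i)$, since $Z_{\mathbb Q(i)}(w,s)=2Z(2w,2s)$ [LR, §9].

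Besides [LR] and classical facts, we use two results, both only in Lemma 1.

* Platt and Trudgian [PT]: every nontrivial zero of $\zeta$ with $|\Im\rho|\le3\cdot10^{12}$ has real part $\frac12$.
* Hiary, Leong and Yang [HLY, Theorem 2]: $1/|\zeta(1+it)|\le 431.7\,\log t/\log\log t$ for $t\ge3$.

## 2. Preliminaries

For $\Re y>0$ let $p(y)=-\log\theta(y)$, with the branch that is real for $y>0$. Put
$$q=e^{-\pi(y-i)}=-e^{-\pi y},\qquad z=\frac1{y-i}.$$
The product $\theta(y)=\prod_{n\ge1}(1-q^n)/(1+q^n)$ and Poisson summation give, respectively,
$$p(y)=\sum_{j\ge1\text{ odd}}\frac{2}{j\,(e^{\pi j(y-i)}-1)}, \tag{2}$$
$$p(y)=\frac{\pi z}4-\frac12\log z-\log2-\delta(z),\qquad \delta(z)=\log\sum_{n\ge0}e^{-\pi n(n+1)z}. \tag{3}$$
By (2), $p=2q+2q^2+\cdots$, and the coefficient of $q^n$ lies in $[0,2n]$. Consequently
$$\theta(y)^{-u}=\sum_{m\ge0}a_mq^m,\quad a_m\ge0,\ a_0=1,\ a_1=2u;\qquad |p(y)|\le p(\Re y+i)\le\frac{\pi}{4\Re y}. \tag{4}$$

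For $|\Im x|<\pi/2$ put $P(x)=p(e^x)$. The functional equation of $\theta$ reads
$$P(-\bar x)=\overline{P(x)}-\bar x/2. \tag{5}$$
Since $e^x=y=i(z-i)/z$, formula (3) gives
$$P'(x)=-iz(z-i)\Big(\frac\pi4-\frac1{2z}-\delta'(z)\Big). \tag{6}$$

For $-u<\Re s<0$ we have $2Z(-u,s)=\int_{\mathbb R}e^{uP(x)+sx/2}dx$. Integrating by parts and shifting the line gives, for $|\alpha|<\pi/2$,
$$Y(s):=-sZ(-u,s)=\frac{2u\,\xi(-u,s)}{s+u}=u\int_{\Im x=\alpha}P'(x)e^{uP(x)+sx/2}\,dx. \tag{7}$$
By analytic continuation this holds for $\Re s>-u$. In particular, locally uniformly in $\sigma>-u$,
$$Y(\sigma+it)\ll_{u,\alpha}e^{-\alpha|t|/2}\qquad(0<\alpha<\pi/2). \tag{8}$$

## 3. Proof of Theorem A

**Lemma 1.** *For $\tau>0$,*
$$2\xi(0,2i\tau)>\frac{\pi\tau/2}{\sinh(\pi\tau/2)}.$$

*Proof.* Put $\zeta_o(s)=(1-2^{-s})\zeta(s)$. By (1) and the functional equation,
$$2\xi(0,2i\tau)=\frac{5-4\cos(\tau\log2)}{1+\tau^2}\,|2\xi_R(1+i\tau)|^2=\frac{4\tau^2|\zeta_o(1+i\tau)|^2}{\cosh(\pi\tau/2)}.$$
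The assertion is therefore equivalent to
$$|\zeta_o(1+i\tau)|^2>\frac{\pi}{8\tau}\coth\frac{\pi\tau}2. \tag{9}$$

*The range $\tau\le4$.* The function $\xi_R$ is the Mellin transform of a positive function (see [BPY]). Hence $2\xi_R(1+i\tau)$ is a characteristic function. Its variance is
$$(\log\xi_R)''(1)=\pi^2/8-1-\gamma_0^2-2\gamma_1<0.0462,$$
where $\gamma_0=0.577215\ldots$ and $\gamma_1=-0.072815\ldots$ are the Stieltjes constants. With $v=\tau^2\le16$ we get $|2\xi_R(1+i\tau)|^2\ge1-0.0462v$. Taylor's formula gives
$$5-4\cos(\tau\log2)\ge1+0.96v-0.0385v^2,\qquad \frac{\sinh(\pi\tau/2)}{\pi\tau/2}\ge1+0.411v+0.0507v^2.$$
For $0<v\le16$, expanding the products shows that
$$(1-0.0462v)(1+0.411v+0.0507v^2)\ge1+0.27v,$$
$$(1+0.27v)(1+0.96v-0.0385v^2)>1+v.$$
This proves the lemma for $\tau\le4$.

*The range $4\le\tau\le10^{12}$.* Here we use the partial verification of the Riemann hypothesis, an approach also taken in [C]. Put $K=\frac32\log3=1.6479\ldots$ and
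$$\mathcal LF=\log|F(2+i\tau)|-\log|F(1+i\tau)|-K\,\Re\frac{F'}F(2+i\tau).$$
We claim that every nontrivial zero $\rho=\beta+i\gamma$ satisfies
$$\log\left|\frac{2+i\tau-\rho}{1+i\tau-\rho}\right|\le K\,\Re\frac1{2+i\tau-\rho}.$$
Write $d=\tau-\gamma$. If $\beta=\frac12$, the left side is $-\frac12\log(1-2v)$ with $v=(\frac94+d^2)^{-1}\le\frac49$. By convexity it is at most $\frac94v\log3$, which is the right side. If $\beta\ne\frac12$, then $|d|\ge3$ by [PT], and the left side is at most
$$\frac{2-\beta}{d^2}\le\frac{13}9\cdot\frac{2-\beta}{(2-\beta)^2+d^2}.$$
This proves the claim. Since $\Re\,\xi_R'/\xi_R(s)=\sum_\rho\Re(s-\rho)^{-1}$, we obtain $\mathcal L\xi_R\le0$.

Write $\xi_R=g\,e_2\,\zeta_o$, with $g(s)=(s-1)\pi^{-s/2}\Gamma(1+s/2)$ and $e_2(s)=(1-2^{-s})^{-1}$. The Euler product on $\Re s=2$ gives
$$\log|\zeta_o(1+i\tau)|\ge\mathcal Lg+\mathcal Le_2-\log\zeta_o(2)-K\Big|\frac{\zeta_o'}{\zeta_o}(2)\Big|\ge\mathcal Lg+\mathcal Le_2-0.77.$$
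Here $\zeta_o(2)=\pi^2/8$ and $|\zeta_o'/\zeta_o(2)|=0.3389\ldots$.

Next, $\mathcal Le_2=\sum_{k\ge1}d_k\cos(k\tau\log2)$, where
$$d_k=(4^{-k}-2^{-k})/k+K4^{-k}\log2.$$
We have $d_1=0.0355\ldots$, $d_k<0$ for $k\ge2$, and $\sum d_k=-0.0247\ldots$. Hence $\mathcal Le_2\ge-0.1$.

For $\Re v\ge1$,
$$\Big|\frac{\Gamma'}\Gamma\Big(v+\frac12\Big)-\log v\Big|=\Big|\int_0^\infty\Big(\frac1r-\frac1{2\sinh(r/2)}\Big)e^{-vr}dr\Big|\le\frac1{24},$$
because the bracket in the integral lies in $[0,r/24]$. So for $1\le\Re s\le2$, the quantity $\Re\,g'/g(s)$ differs by at most $\frac1{48}$ from $\Re\frac1{s-1}+\frac12\log\frac{|s+1|}{2\pi}$. With $\tau\ge4$ this yields
$$\mathcal Lg\ge-\frac{K-1}2\log\frac\tau{2\pi}-\frac1{48}-K\Big(\frac1{17}+\frac12\log\frac54+\frac1{48}\Big)\ge-\frac{K-1}2\log\frac\tau{2\pi}-0.34.$$
Altogether,
$$\log|\zeta_o(1+i\tau)|-\frac12\log\Big(\frac\pi{8\tau}\coth\frac{\pi\tau}2\Big)\ge0.17+\Big(1-\frac K2\Big)\log\frac\tau{2\pi}>0.$$

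*The range $\tau\ge10^{12}$.* By [HLY], $|\zeta_o(1+i\tau)|\ge(864\log\tau)^{-1}$, which implies (9). ∎

**Proof of Theorem A.** Since $f$ is even,
$$\theta(1)^u\,\Re Z(-u,-u/2+a+it)=\int_{\mathbb R}f(r)^u\cosh(ar)\,e^{-itr}dr. \tag{10}$$
The case $a=0$ is in [LR], so we may assume $a>0$. The classical Lévy–Khintchine formula for the hyperbolic secant is
$$\log\cosh(ar)=\int_{\mathbb R}\frac{1-\cos rx}{2x\sinh(\pi x/2a)}\,dx.$$
Combining it with (1) gives
$$f(r)^u\cosh(ar)=\exp\int_{\mathbb R}(\cos rx-1)k(x)\,dx, \tag{11}$$
where
$$k(x)=\frac1{\pi x^2}\Big(u\,\xi(0,ix)-a\,\frac{\pi x/2a}{\sinh(\pi x/2a)}\Big).$$
The function $v/\sinh v$ decreases for $v>0$. Thus Lemma 1 shows that $k(x)>0$ for $x\neq0$ whenever $a\le2$ and $u\ge2a$. In that case (11) is an infinitely divisible characteristic function.

If moreover $u>2a$, write $f^u\cosh(ar)=f^{u-2a}\cdot f^{2a}\cosh(ar)$. The corresponding density is the convolution of a strictly positive density, by [LR], with a probability measure. Hence it is strictly positive. So statement 1 implies statement 3, which clearly implies statement 2.

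Suppose statement 2 holds and $a>2$. By (8), the inversion formula
$$f(r)^u\cosh(ar)=\frac{\theta(1)^u}{2\pi}\int_{\mathbb R}\Re Z(-u,-u/2+a+it)\,e^{itr}dt$$
extends analytically to $|\Im r|<\pi/4$. At $r=i\pi/(2a)$ the left side vanishes and the right side is positive. This contradiction completes the proof of the equivalence.

Finally let $u\le4$ and $a=u/2$. Since $\xi(0,0)=\frac12$, the function $k$ is now continuous, bounded and integrable. Put $\hat k(r)=\int k(x)e^{irx}dx$. Letting $r\to\infty$ in (11) gives $e^{-\hat k(0)}=\theta(1)^u/2$, so
$$\theta(e^{2r})^{-u}+\theta(e^{-2r})^{-u}=e^{\hat k(r)}.$$
For $\Re s>-u$,
$$Z(-u,s)=-\frac1s+\int_0^\infty\big(\theta(e^{2r})^{-u}-1\big)e^{sr}dr+\int_0^\infty\theta(e^{-2r})^{-u}e^{-sr}dr.$$
Therefore, for real $t\ne0$,
$$\Re Z(-u,it)=\frac12\int_{\mathbb R}(e^{\hat k(r)}-1)e^{-itr}dr=\pi\sum_{n\ge1}\frac{k^{*n}(t)}{n!}>0.$$
The functional equation gives the other boundary line. ∎

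This also proves Theorem B for $u\le4$. For larger $u$ we shall show that $Z(-u,it)$ has positive real part after a suitable rotation. Section 4 constructs an arc on which the integrand has constant phase. Section 5 bounds the integrals over the two remaining half-lines.

## 4. An arc of steepest descent

Write $x=\ell+i\alpha$ and $V(\ell,\alpha)=\Im P(x)$, so that $P'=V_\alpha+iV_\ell$. Put
$$A(\ell)=\arcsin e^{-\ell},\qquad \Omega=\{\ell>0,\ 0<\alpha<A(\ell)\}.$$
In terms of $y=e^x$, this is the region $\Re y>0$, $|y|>1$, $0<\Im y<1$. By (2) and (5),
$$V(\ell,0)=V(\ell,A(\ell))=0,\qquad V(0,\alpha)=\frac\alpha4,\qquad V(-\ell,\alpha)=\frac\alpha2-V(\ell,\alpha). \tag{12}$$

**Lemma 2.** *In $\Omega$ we have $V_{\ell\ell}=-V_{\alpha\alpha}>0$.*

*Proof.* The function $V_{\ell\ell}=\Im P''$ is harmonic. By (12) it vanishes on $\alpha=0$ and on $\ell=0$. It tends to $0$ as $\ell\to\infty$.

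On the upper boundary, where $y=L+i$, it equals $p'(L+i)+2Lp''(L+i)$. This is positive by (2), because each function $\phi(L)=(e^{cL}-1)^{-1}$ with $c>0$ satisfies $\phi''/|\phi'|=c\coth(cL/2)\ge2/L$.

It remains to treat the cusp $y=i$. In $\Omega$ we have $0<\Im z<\frac12$. As $y\to i$ we have $\Re z\to+\infty$, and $P''=O(|z|^3)$ by (6). Apply the minimum principle to $\Im P''+\varepsilon\Re e^z$ and let $\varepsilon\downarrow0$. This gives $\Im P''\ge0$, and the strong minimum principle gives strict inequality. ∎

For $\ell>0$ let $M(\ell)=\max_{0\le\alpha\le A(\ell)}V(\ell,\alpha)$. By Lemma 2 the maximum is positive and is attained at a unique interior point, which depends smoothly on $\ell$. At that point,
$$P'=iM'(\ell),\qquad M''=V_{\ell\ell}-V_{\ell\alpha}^2/V_{\alpha\alpha}>0.$$
As $\ell\to\infty$ we have $M\to0$. Hence $M$ is decreasing and $M'\to0$.

As $\ell\to0$, the maximizing point tends to $i\pi/2$, since $V_\alpha(0,\alpha)=\frac14$ for $\alpha<\pi/2$. Thus $M'\to-\infty$ by (6).

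It follows that for each $\lambda>0$ there is a unique $x_0=\ell_0+i\alpha_0\in\Omega$ with $P'(x_0)=-i\lambda$. Define
$$\mu=M(\ell_0),\qquad h=\mu+\lambda\ell_0=\min_{\ell>0}\big(M(\ell)+\lambda\ell\big),$$
$$\ell_+=h/\lambda,\qquad X=\ell_+-\ell_0=\mu/\lambda.$$
These are continuous functions of $\lambda$. The functions $\mu$ and $h$ increase, $\ell_+=\min_\ell(M(\ell)/\lambda+\ell)$ decreases, and $h\to0$ as $\lambda\to0$.

Put $E(x)=P(x)+i\lambda x$ and $x(\ell)=\ell+iA(\ell)$.

**Lemma 3.** *We have $h<\pi/8$. There exist $\ell_-\ge\ell_+$ and a piecewise smooth arc $\mathcal C$ in $0<\Im x<\pi/2$ with the following properties.*

* *$\mathcal C$ is a graph over $-\ell_-\le\ell\le\ell_+$, running from $x_-=-\overline{x(\ell_-)}$ through $x_0$ to $x_+=x(\ell_+)$.*
* *$\Im E=h$ on $\mathcal C$.*
* *$\Re E$ increases from $x_-$ to $x_0$ and decreases from $x_0$ to $x_+$.*

*Proof.* Let $W=\Im E=V+\lambda\ell$. On the segment $\alpha=\alpha_0$, $0\le\ell\le-\log\sin\alpha_0$, the function $W$ is convex, with minimum $h$ at $\ell_0$. Its values at the two endpoints give
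$$h\le\alpha_0/4,\qquad \lambda\ell_+\le-\lambda\log\sin\alpha_0.$$
Hence $h\le A(\ell_+)/4<\pi/8$.

Define $\ell_-$ by $A(\ell_-)/2-\lambda\ell_-=h$. The function $A(\ell)/2-\lambda\ell$ decreases to $-\infty$ and is at least $h$ at $\ell_+$. So $\ell_-\ge\ell_+$.

For $0<\ell\le\ell_+$, the function $W(\ell,\cdot)$ is strictly concave on $[0,A(\ell)]$. Both endpoint values are $\lambda\ell\le h$. Its maximum is at least $h$, with equality only for $\ell=\ell_0$. Take the smaller solution of $W=h$ when $\ell\le\ell_0$, and the larger solution when $\ell\ge\ell_0$. At $\ell_+$ this solution is $A(\ell_+)$.

For $-\ell_-\le\ell<0$, the function $W(\ell,\cdot)$ is convex on $[0,A(|\ell|)]$ by (12). Its derivative at $0$ is $P'(\ell)>0$. It therefore increases strictly from $\lambda\ell<0$ to $A(|\ell|)/2-\lambda|\ell|\ge h$. Take the unique solution of $W=h$.

These pieces join smoothly at $(0,4h)$, where $W_\alpha=\frac14$. Near $x_0$ the level set consists of two analytic arcs, neither vertical, because $W_{\ell\ell}=-W_{\alpha\alpha}>0$. So we have constructed a piecewise smooth graph.

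Along it $dE$ is real, and therefore $d\Re E/d\ell=|E'|^2/W_\alpha$. By construction $W_\alpha>0$ for $\ell<\ell_0$, and $W_\alpha<0$ for $\ell>\ell_0$. ∎

We need numerical information at just two values of $\lambda$.

**Lemma 4.** *We have*
$$\mu(5/4)>0.17,\qquad \ell_+(5/4)>0.185,\qquad \mu(2)>0.205,\qquad 0.13<\ell_+(2)<0.132.$$
*Also $M(\log\sqrt2)>0.032$.*

*Proof.* By (6), the equation $P'=-i\lambda$ is
$$Q(z):=\frac\pi4\Big(z-\frac2\pi\Big)(z-i)-\lambda=z(z-i)\delta'(z).$$
The quadratic $Q$ has the root $z_\lambda=\frac1\pi+\frac i2+\sqrt{(\frac1\pi-\frac i2)^2+\frac{4\lambda}\pi}$. To five decimals:

| $\lambda$ | $z_\lambda$ | $\frac\pi4\Im z_\lambda-\frac12\arg z_\lambda$ | $\log\lvert(z_\lambda-i)/z_\lambda\rvert$ |
|---|---|---|---|
| $5/4$ | $1.52670+0.36829i$ | $0.17090$ | $0.05074$ |
| $2$ | $1.87019+0.39744i$ | $0.20745$ | $0.02730$ |

In both cases the disc $|z-z_\lambda|\le10^{-3}$ corresponds to a subset of $\Omega$. The other root of $Q$ is more than $2.4$ away from $z_\lambda$, so $|Q|>1.8\cdot10^{-3}$ on the boundary circle. On the discs, the series in (3) gives $|\delta|<8\cdot10^{-5}$ and
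$$|z(z-i)\delta'(z)|<\begin{cases}2.7\times4.5\cdot10^{-4}&(\lambda=5/4),\\ 3.8\times6\cdot10^{-5}&(\lambda=2).\end{cases}$$
By Rouché's theorem, the point corresponding to $x_0$ lies in the disc.

On the discs $|\pi/4-1/(2z)|<0.6$ and $|dx/dz|<0.4$. Hence the last two columns give $\mu$ to within $0.0007$ and $\ell_0$ to within $0.0005$. The first four assertions follow.

For the last one, take $y=1.2+0.75i$. Then $|y|>\sqrt2$ and $q=e^{-1.2\pi}e^{i\pi/4}$. Therefore
$$M(\log\sqrt2)\ge\Im p(y)\ge\sqrt2|q|+2|q|^2-\sum_{n\ge3}2n|q|^n>0.032.\qquad∎$$

## 5. The two tails

Let $\omega=|\omega|(c+iS)$ with $c,S>0$. Let $b=b_1-i\tau$ with $b_1\ge0$ and $\tau>0$. Consider the normalized incomplete gamma function
$$G(\omega,b)=\int_0^\infty\exp\big(-\omega(e^r-1)-br\big)\,dr.$$
Put
$$v=|\omega|+b_1/c,\qquad T=\tau+b_1S/c,\qquad \beta=vc^2,\qquad n=Tc^2.$$
These definitions give $\omega+b=v(c+iS)-iT$.

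**Lemma 5.**

1. *If $vc^4\ge1$, then $\Re G\ge0$.*
2. *In all cases,*
$$\Re G\ge-\frac{\max(0,1-\beta)}{c^3T^2}-\frac{2S^3}{27\beta^2}.$$
3. *If $X>0$, $TX\ge0.82$, $n\ge1.82$ and $n(S+c/2)\ge2$, then $\Re G\ge-X$.*

*Proof.* Integration by parts gives
$$G=\frac1{\omega+b}-\int_0^\infty e^{-\omega(e^r-1)-br}\frac{\omega e^r}{(\omega e^r+b)^2}\,dr.$$
Let $\Delta(v)=|v(c+iS)-iT|^2=(v-TS)^2+T^2c^2$. Take absolute values in the integral and use $|\omega|(e^r-1)$ as the new variable. This gives
$$\Re G\ge\frac{vc}{\Delta(v)}-J,\qquad J=\int_0^\infty\frac{e^{-cr}}{\Delta(v+r)}\,dr. \tag{13}$$

If $v\ge TS$, then $J\le1/(c\Delta(v))$, so $\Re G\ge(\beta-1)/(c\Delta(v))$. This proves parts 1 and 2 in that case.

If $v<TS$, we use $J\le1/(c^3T^2)$. Since now $\Delta(v)\le T^2$, part 1 follows. Moreover,
$$\Re G\ge\frac{\beta-1}{c\Delta(v)}-\frac{(TS-v)^2}{c^3T^2\Delta(v)}.$$
We have $\Delta(v)\ge2(TS-v)Tc$. With $\eta=v/T$, the last fraction is therefore at most
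$$\frac{\eta^2(S-\eta)}{2\beta^2}\le\frac{2S^3}{27\beta^2}.$$
This proves part 2.

For part 3, put $\rho=r/(Tc)$. The matrix $\left(\begin{smallmatrix}1&-\rho\\0&1\end{smallmatrix}\right)$ maps $(v+r-TS,\,Tc)$ to $(v-TS,\,Tc)$. Its operator norm gives
$$\frac{\Delta(v)}{\Delta(v+r)}\le\Big(\frac\rho2+\sqrt{1+\frac{\rho^2}4}\Big)^2\le1+\rho+\frac{\rho^2}2+\frac{\rho^3}8.$$
Hence, for $n\ge1.82$,
$$c\,\Delta(v)J\le1+\frac1n+\frac1{n^2}+\frac3{4n^3}<2.$$
On the other hand, completing the square in $v$ gives
$$X\Delta(v)+vc\ge\frac nc\Big(S+c\Big(TX-\frac1{4TX}\Big)\Big)\ge\frac nc\Big(S+\frac c2\Big)\ge\frac2c.$$
Now (13) gives $\Re G\ge-X$. ∎

For $\ell>0$ and $\Re b>0$ define
$$H(\ell,b)=\int_0^\infty\exp\big(uP(x(\ell)+r)-uP(x(\ell))-br\big)\,dr.$$
Write $e^{x(\ell)}=L+i$. At this point $q=e^{-\pi L}$ is positive, which is the reason for ending the arc there. By (4),
$$H(\ell,b)=\frac{\nu_0}b+\sum_{m\ge1}\nu_m\,G\big(\pi m(L+i),b\big),\qquad \nu_m=a_mq^me^{-up(L+i)}. \tag{14}$$
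The weights satisfy
$$\nu_m\ge0,\qquad\sum_m\nu_m=1,\qquad\nu_1\le2uq\,e^{-2uq}\le1/e.$$
Since $|G(\omega,b)|\le1/\Re\omega$, formula (14) extends $H$ continuously to $\Re b\ge0$, $b\ne0$.

**Proposition 6.** *Let $\lambda>0$, $\ell\ge\ell_+(\lambda)$, $\Re b\ge0$ and $-\Im b\ge4\lambda$. Then $\Re H(\ell,b)\ge-X(\lambda)$.*

*Proof.* The term $\nu_0/b$ has nonnegative real part. We apply Lemma 5 to $G_m=G(\pi m(L+i),b)$. Its parameters satisfy
$$S=e^{-\ell},\qquad c^2=1-e^{-2\ell},\qquad T\ge4\lambda,\qquad vc\ge\pi mL,\qquad \beta\ge2\pi m\sinh\ell\ge2\pi m\ell.$$
We use Lemma 4 and the monotonicity of $\mu$, $h$ and $\ell_+$. The following four cases cover all possibilities.

*Case $L\ge1$.* Here $vc^4\ge\pi2^{-3/2}>1$, so every $\Re G_m$ is nonnegative.

*Case $L<1$ and $\lambda\le5/4$.* Here $\ell_0<\ell<\log\sqrt2$, so $X>0.032/1.25>0.025$. Also $\ell>0.185$, so $\beta>1.16m$ and $S^3<0.575$. Part 2 of Lemma 5 gives $\Re G_m\ge-0.032/m^2$. Therefore
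$$\Re H\ge-0.032/e-0.008>-0.02>-X.$$

*Case $5/4\le\lambda\le2$.* Here $X>0.17/2=0.085$ and $T\ge5$. Also $\ell>0.13$, so $\beta>0.816m$, $c^3>0.109$ and $S^3<0.678$. Part 2 of Lemma 5 gives $\Re G_1\ge-0.144$, and $\Re G_m\ge-0.019$ for $m\ge2$. Therefore
$$\Re H\ge-0.144/e-0.019>-0.073>-X.$$

*Case $\lambda\ge2$.* We check the hypotheses of part 3 of Lemma 5. First, $TX\ge4\mu>0.82$. Next, $h>0.26$ and $\ell_+<0.132$, so
$$n\ge4\lambda(1-e^{-2\ell_+})\ge8he^{-\ell_+}\ge2.08\max(S,e^{-0.132}).$$
In particular $n\ge1.82$.

If $c\le\frac12$, write $c=\sin\varphi$ with $0<\varphi\le\pi/6$. The function $S(S+c/2)$ is concave in $\varphi$ on this interval, so it is at least $\frac34+\frac{\sqrt3}8>0.966$. Hence $n(S+c/2)>2.08\cdot0.966>2$.

If $c\ge\frac12$, use $n\ge8c^2$. For $c\le0.8$ we have $S+c/2\ge1$, and for $c\ge0.8$ we have $4c^3>2$. In both ranges $n(S+c/2)\ge2$.

Thus $\Re G_m\ge-X$ for all $m$, and the result follows. ∎

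## 6. Proof of Theorem B

By Theorem A we may assume $u\ge4$.

**Step 1: positivity on the boundary line after rotation.** We claim that
$$\Re\big(e^{-iuh(\lambda)}Z(-u,2i\lambda u)\big)>0\qquad(\lambda>0). \tag{15}$$

For $-u<\Re s<0$, deform the real line into the arc $\mathcal C$ together with the two horizontal half-lines leaving its ends. Using (5) on the left half-line, we get
$$2Z(-u,s)=\int_{\mathcal C}e^{uP(x)+sx/2}dx+e^{uP(x_+)+sx_+/2}H\Big(\ell_+,-\frac s2\Big)+e^{uP(x_-)+sx_-/2}\,\overline{H\Big(\ell_-,\frac{u+\bar s}2\Big)}.$$
Let $s\to2i\lambda u$, and put $R_\pm=e^{u\Re E(x_\pm)}$. Since $\Im E=h$ on $\mathcal C$,
$$2\Re\big(e^{-iuh}Z(-u,2i\lambda u)\big)=\int_{\mathcal C}e^{u\Re E}\,d\ell+R_+\Re H(\ell_+,-i\lambda u)+R_-\Re H\Big(\ell_-,\frac u2-i\lambda u\Big).$$

By Lemma 3, the integral is at least $R_+X+R_-(\ell_0+\ell_-)$. Since $u\ge4$ and $\ell_-\ge\ell_+$, Proposition 6 shows that both values of $\Re H$ are at least $-X$. The total is thus at least $R_-(\ell_0+\ell_--X)$. This is positive because $X<\ell_+\le\ell_-$, which proves (15).

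**Step 2: the interior.** We use the argument principle in the integrated form that underlies Littlewood's lemma. By the symmetries of $\xi$, it suffices to show that $Y(s)=-sZ(-u,s)$ has no zeros in the half-strip
$$-u/2\le\Re s\le0,\qquad\Im s\ge0.$$
There are none on its boundary:

* On the bottom edge, $Y>0$ and $Y(0)=1$.
* On the left edge, $Z>0$ by [LR]. The continuous argument of $Y$ there lies in $(-\pi/2,0]$.
* On the right edge, $Y\ne0$ by (15).

More precisely, (15) shows that the continuous argument of $Y(2i\lambda u)$, starting from $\arg Y(0)=0$, lies in $(uh-\pi,uh)+2\pi j$ for a fixed integer $j$. Letting $\lambda\to0$ gives $j=0$. Therefore $\arg Y(it)<\pi u/8$ for $t>0$.

Let $n(T)$ count the zeros in the half-strip with $\Im s<T$, and put
$$I(T)=\int_{-u/2}^0\log|Y(\sigma+iT)|\,d\sigma.$$
This function is continuous, and it is continuously differentiable away from the discrete set of ordinates of zeros. By the Cauchy–Riemann equations, $I'(T)$ is the change of $\arg Y$ along the top edge, traversed from right to left. The argument principle therefore gives
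$$2\pi n(T)\le\frac{\pi u}8+I'(T)+\frac\pi2.$$
If there were a zero, we would obtain
$$\liminf_{T\to\infty}\frac{I(T)}T\ge-\frac{\pi u}8+\frac{3\pi}2.$$
But (8), with $\alpha\uparrow\pi/2$, gives $\limsup I(T)/T\le-\pi u/8$. This contradiction proves Theorem B. ∎

## 7. Proof of Theorem C

In parts 1 and 2, implied constants may depend on $u$. By symmetry we consider only $\Re s\ge-u/2$ and $\Im s\ge0$.

### Part 1

We apply the saddle-point method at the cusp $y=i$. Fix $B$, and let $s=\sigma+2i\tau$ with $-u/2\le\sigma\le B$ and $\tau\to\infty$. Put
$$\varepsilon=\sqrt{\frac{\pi u}{4\tau}},\qquad N=\tau\varepsilon=\frac{\pi u}{4\varepsilon}.$$
Use (7) on the line $x=\ell+i(\pi/2-\varepsilon)$.

For $|\ell|\le\varepsilon$, write $\ell=\varepsilon v$ and $\eta=\varepsilon(1+iv)$. Then $x=i\pi/2-i\eta$ and $z=1/\eta+i/2+O(\varepsilon)$. By (3) and (6),
$$P'(x)e^{uP(x)+sx/2}=-\frac{i\pi}4\,2^{-u}e^{i\pi(u+2s)/8}\,\eta^{u/2-2}\exp\Big(2N-\frac{Nv^2}{1+iv}\Big)\big(1+O(\varepsilon)\big).$$
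By Laplace's method, the integral over this range has modulus
$$\asymp\varepsilon^{(u-1)/2}e^{2N-\pi\tau/2}.$$

For $\ell\ge\varepsilon$ we have $y=e^\ell(\sin\varepsilon+i\cos\varepsilon)$ and
$$|e^{\pi(y-i)}-1|^2\ge(\pi\Re y)^2+4\sin^2\big(\tfrac\pi2(\Im y-1)\big).$$
For small $\varepsilon$ this is at least $(1.1\pi\varepsilon)^2$. Indeed, the first term suffices if $e^\ell\ge1.2$, and otherwise $0.9\varepsilon\le\Im y-1\le0.2$. Estimating the terms $j\ge3$ of (2) trivially, we get
$$u|P(x)|\le u\Big(\frac2{1.1\pi\varepsilon}+\frac{\pi/4-2/\pi}{\sin\varepsilon}\Big)\le0.95N.$$
Differentiating (2) gives
$$P'(x)\ll\varepsilon^{-2}|y|e^{-\pi\Re y}\qquad(\ell\ge0). \tag{16}$$

Formula (5) transfers these estimates to $\ell\le-\varepsilon$, where the integrand acquires the factor $e^{(u+\sigma)\ell/2}\le e^{u\ell/4}$. Thus the range $|\ell|\ge\varepsilon$ contributes at most $\varepsilon^{-O(1)}e^{1.95N-\pi\tau/2}$, which is negligible. Hence $Y(s)\ne0$ for large $\tau$, uniformly in $\sigma$.

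### Part 2

Let $s=\sigma+it$ with $\sigma\ge1$, and define $D(s)$ by
$$Z(-u,s)=-u\pi^{-s/2}\Gamma(s/2)D(s).$$
Put $R(y)=\theta(y)^{-u}-1+2ue^{-\pi y}$. Integrating (7) by parts gives
$$-u\pi^{-s/2}\Gamma(s/2)\,(D(s)-1)=\frac12\int_0^\infty R(y)y^{s/2}\frac{dy}y.$$
Rotate the path to $\arg y=\alpha:=\arg s$, and put $c=\cos\alpha=\sigma/|s|$. On this ray,
$$R(y)\ll e^{\pi u/(4c)-2\pi c|y|}.$$
This follows from (4) for $|y|\ge1$, and from (4) and (5) for $|y|\le1$.

Stirling's formula gives $|\Gamma(s/2)|\asymp c^{(1-\sigma)/2}e^{-\alpha t/2}\Gamma(\sigma/2)$. Therefore
$$D(s)-1\ll c^{-1/2}e^{\pi u/(4c)}2^{-\sigma/2}.$$
So there is $C=C(u)$ such that $|D(s)-1|\le\frac12$ for $\sigma\ge C\sqrt{1+t}$. This proves the bound on the zeros and the finiteness of $N_{-u}(T)$.

To count the zeros, we may assume that $T$ is large and is not an ordinate. Put $\sigma_0=C\sqrt{1+T}$. By symmetry, $\frac\pi2N_{-u}(T)$ is the change of $\arg\xi(-u,s)$ along the path
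$$\sigma_0\ \to\ \sigma_0+iT\ \to\ -u/2+iT.$$
By Stirling's formula and $|D-1|\le\frac12$, the vertical segment contributes
$$\frac T2\log\frac T{2\pi}-\frac T2+O(\sqrt T).$$

For the horizontal segment, consider the disc with centre $\sigma_0+iT$ and radius $2\sigma_0+u$. Use (7) with $\alpha=\pi/2-T^{-1/2}$, together with (4), (5), (16) and the functional equation. On this disc we get
$$\log|\xi(-u,s)|\le-\pi T/4+O(\sqrt T\log T).$$
At the centre, Stirling's formula gives a lower bound of the same form. Backlund's application of Jensen's formula [T, §9.4] now bounds the change of argument on the horizontal segment by $O(\sqrt T\log T)$. This proves part 2.

### Part 3

We use the principle, due to Yang and Lee [YL], that zeros accumulate where a limiting logarithm fails to be analytic.

Put $\Lambda=\log u$. Let $U$ be a positive random variable with distribution function $x\mapsto\theta(\Lambda x/\pi)^{-u}$. By (7),
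$$Y(2\kappa\Lambda)=(\Lambda/\pi)^{\kappa\Lambda}\,\mathbb E\,U^{\kappa\Lambda}\qquad(\Re\kappa>0).$$
Uniformly for $x\ge1$ and $u\ge2$ we have $\mathbb P(U>x)\asymp u^{1-x}$. For real $\kappa>0$ and every $x\ge1$,
$$x^{\kappa\Lambda}\,\mathbb P(U>x)\le\mathbb E\,U^{\kappa\Lambda}\le1+\kappa\Lambda\int_1^\infty r^{\kappa\Lambda-1}\mathbb P(U>r)\,dr.$$
Hence, as $u\to\infty$,
$$\Lambda^{-1}\log\mathbb E\,U^{\kappa\Lambda}\longrightarrow\Phi(\kappa):=\max_{x\ge1}(\kappa\log x+1-x).$$
The function $\Phi$ vanishes for $0<\kappa\le1$ and is positive for $\kappa>1$. So it is not real-analytic at $1$.

Fix $0<\eta<1$. Suppose that, along some sequence $u\to\infty$, the function $Y(2\kappa\Lambda)$ has no zero in the disc $|\kappa-1|<\eta$. Then the functions $\Lambda^{-1}\log|\mathbb E\,U^{\kappa\Lambda}|$ are harmonic there. They are uniformly bounded above, since $|\mathbb E\,U^{\kappa\Lambda}|\le1+\mathbb E\,U^{2\Lambda}$, and they converge at $\kappa=1$.

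By Harnack's theorem, a subsequence converges to a harmonic function. Its restriction to the real diameter is $\Phi$, which is impossible. Thus for all large $u$ there is a zero with $|s-2\log u|<2\eta\log u$. ∎
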